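\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}

\title{FINITE-TIME BLOW-UP FOR THE NON-RELATIVISTIC ONE-DIMENSIONAL
VLASOV--MAXWELL SYSTEM FOR LASER-PLASMA INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-relativistic version of the reduced 1D Vlasov--Maxwell
system for laser-plasma interaction. Carrillo and Labrunie obtained global
weak solutions of this system, but classical solutions only for a short time.
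We prove that this restriction cannot be removed. There are $C^\infty$
compactly supported data, with no external charge and an arbitrarily small
distribution function, whose solution becomes singular in finite time. The
density and the fields stay bounded, while the second derivative of the vector
potential does not. The singularity comes from an infinite cascade of
resonances between the wave and electrons travelling at its speed. The result
extends to every smooth external density that vanishes on an interval, and to
the periodic setting.
\end{abstract}

\section{Introduction}

Consider electrons interacting with a linearly polarised laser wave, in a
situation where everything depends on one space variable~$x$ and the
transversal canonical momentum vanishes. Let $f(t,x,p)$ be their distribution
function, $E$ the longitudinal electric field and $A$ the transversal vector
potential. If the electrons obey Newtonian mechanics, the rescaled
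Vlasov--Maxwell equations reduce to
\begin{gather}
\partial_t f+p\,\partial_x f-(E+A\,\partial_xA)\,\partial_p f=0,\label{vla}\\
\partial_t^2A-\partial_x^2A=-nA,\qquad
\partial_tE=j,\qquad \partial_xE=n_{\rm ext}-n.\label{max}
\end{gather}
Here $\{n,j\}=\int\{1,p\}f\dd p$, and $n_{\rm ext}(x)$ is a given external
density. We refer to \cite{CL} for the derivation.

\subsection{Discussion of the non-relativistic character}

System \eqref{vla}--\eqref{max} is the non-relativistic (NR) model of
\cite{CL}. It has a quasi-relativistic (QR) and a fully relativistic (FR)
counterpart, in which the electrons are slower than light. One can then trade
$\partial_xf$ for derivatives along the light rays and in~$p$, as Glassey and
Strauss did \cite{GSt}, and this gains a derivative on the fields. In the NR
model the same computation divides by $p\mp1$. It fails for the
\emph{resonant} electrons, those which travel with the wave.

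\subsection{Cauchy problem and earlier work}

The data are $f_0$, $A_0=A(0)$, $\dot A_0=\partial_tA(0)$ and a primitive
$E_0$ of $n_{\rm ext}-n_0$. As in \cite{CL}, the constant in $E_0$ is part of
the data. A \emph{characteristic} solution is one with
$E\in C([0,T];W^{1,\infty})$ and $A\in C([0,T];W^{2,\infty})$, so that $f$ is
transported by a Lipschitz flow.

Carrillo and Labrunie \cite{CL} obtained global characteristic solutions of the
QR model, and Bostan \cite{Bo} treated the FR model. For the NR model,
\cite{CL} gives global weak solutions and local characteristic solutions, and
leaves open whether the latter are global. The same question has been raised
for two related Newtonian systems. Nguyen, Anderson and Pankavich \cite{NAP}
coupled the Vlasov equation to one transported field, which they bounded in
$C^{0,1/2}$. Glassey, Pankavich and Schaeffer \cite{GPS} bounded the
derivatives of $f$ away from the resonant velocities for the one and one-half
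dimensional system. The relativistic version of that system is globally regular
\cite{GSc}, and a recent preprint \cite{OA} announces the same in three
dimensions. We know of no earlier example of breakdown for any of these
Newtonian systems.

We answer the question of \cite{CL} in the negative. \emph{For $n_{\rm ext}=0$
and any $T>0$, there are $f_0\ge0$, $A_0$, $\dot A_0$ in $C_c^\infty$ for which
no characteristic solution exists on $[0,T]$} (Theorem~\ref{main}). The proof
needs $n_{\rm ext}$ to vanish on some interval. It does not cover a uniform ion
background, nor the system of \cite{GPS} with a smooth spread of transversal
momenta.

The mechanism is as follows. In its own frame, a right-moving wave is a static
potential. Suppose that it has a narrow barrier followed by a well. A small
bunch of electrons placed at the top of the barrier is stretched exponentially
along the unstable manifold. The electrons that cross the well have almost the
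same energy, so they stop at almost the same point. There they are resonant,
and they leave on the wave a trace which is much narrower and much more curved
than the barrier. If the bunch is hollow, this trace is a rescaled copy of the
barrier and the well, and the process can be repeated in a much shorter time.
The field of the bunch itself would spoil the focusing, so we first discard all
but a thin filament of it. All the steering is done by a small left-moving
wave, which is part of the initial data.

Building a singularity from infinitely many layers, each amplified by the
previous one, is the strategy of C\'ordoba and Mart\'{\i}nez-Zoroa for fluid
equations \cite{CM}; see also \cite{CFM,Zh}. Our basic integrations by parts
go back to \cite{GSt}, and related ones appear in \cite{CL,NAP,GPS}. None of the
theorems of these papers is used below.

Section~2 collects estimates on the characteristics and the fields. Section~3
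sets up the recurrence and shows that a new bunch can be added without
disturbing the previous steps. One step is carried out in Section~4, and the
blow-up is deduced in Section~5. The shape of the barrier is constructed in the
Appendix.

\section{Characteristics and \emph{a priori} estimates}

\subsection{The system in the frame of the wave}

Until Corollary~\ref{cor} we take $n_{\rm ext}=0$ and $E(t,+\infty)=1$. Set
\[
y=x-t,\quad q=p-1,\quad u=\tfrac12(\partial_xA-\partial_tA),\quad
w=\tfrac12(\partial_xA+\partial_tA).
\]
From now on $\partial_t$ is taken at fixed~$y$, and $z=(y,q)$. The system
becomes
\begin{gather}
\partial_tf+q\,\partial_yf+F\,\partial_qf=0,\qquad F=-E-A(u+w),\qquad
E=1+\int_y^\infty n,\label{V}\\
\partial_tu=\tfrac12nA,\qquad(\partial_t-2\partial_y)w=-\tfrac12nA,\qquad
\partial_tA=2w,\qquad\partial_yA=u+w.\label{W}
\end{gather}
We write the data as $A_0=\alpha_1+\beta$ and $\dot A_0=\beta'-\alpha_1'$, so
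that $u=\alpha_1'$ and $w=\beta'$ at $t=0$. A \emph{particle} is a
characteristic $y'=q$, $q'=F$ issued from the support of~$f_0$.

All our data will be smooth and compactly supported, with $0\le f_0\le1$,
$|y|,|q|\le\frac12$ on $\operatorname{supp}f_0$, and
$\|\alpha_1\|_{C^1}+\|\beta\|_{C^3}\le C$. As long as $|q|\le1$ on
$\operatorname{supp}f$, we have $n\le2$ and \eqref{W} is a linear system with
bounded coefficients. Hence there is a fixed $T_0\in(0,1)$ such that
\begin{equation}\label{low}
|q|\le1\ \text{ on }\operatorname{supp}f,\qquad
n+|E|+|A|+|u|+|w|+|F|\le C\qquad(t\le T_0).
\end{equation}
Only such times will be considered. We recall the standard local theory.

\begin{lemma}\label{local}
There is a unique maximal smooth solution, and any characteristic solution
coincides with it. It continues as long as $\partial_yF$, or equivalently
$\nabla f$, is bounded. If it exists on $[0,T]$, so do the solutions with
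nearby data, and they depend continuously on the data in $C^\infty$ (supports
being kept in a fixed compact set).
\end{lemma}
\begin{proof}
Picard iteration along the characteristics of \eqref{V}--\eqref{W} gives local
existence. A bound on $\partial_yF$ bounds $\nabla f$ by Gronwall's lemma, and
the converse follows from \eqref{W}. The derivatives of order $m\ge2$ solve
transport equations which are linear in these derivatives, with coefficients of
lower order. The difference of two solutions solves a linear system of the same
kind. Gronwall's lemma gives the remaining assertions.
\end{proof}

In this frame, particles only act on what lies to their left.

\begin{lemma}\label{causal}
\begin{enumerate}
\item[(a)] $|w(t,y)-\beta'(y+2t)|\le C\int_y^\infty n(t,y')\dd y'$. Thus, while
a half-line $y\ge y_0$ contains no particle, we have there $E=1$ and
$A=\alpha(y)+\beta(y+2t)$, with $\alpha$ independent of~$t$.
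\item[(b)] Let $\gamma$ be continuous and non-decreasing. If two solutions have
the same data for $y>\gamma(0)$, and no particle of either enters
$\{y>\gamma(t)\}$, they coincide in this region.
\item[(c)] Changing $\beta$ on $(\zeta,\infty)$ does not change the solution in
$\{y+2t<\zeta\}$, as long as all the particles are in this region.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q+2\ge1$, the integral of $n$ along the backward ray of $w$ is at most
the mass which has crossed this ray. At time $t$ all that mass is to the right
of~$y$. This gives (a). In (b) and (c), neither the rays nor the particles
leave the region when followed backwards, and $E$ depends only on the mass to
the right. So the supremum over the region of the difference of the solutions
satisfies a homogeneous Gronwall inequality.
\end{proof}

\subsection{The linearised characteristic system}

Along a characteristic, the linearised flow is the propagator of $v''=gv$ with
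$g=\partial_yF$. Often only a primitive of $g$ will be small.

\begin{lemma}\label{lin}
In {\rm(a)} and {\rm(b)}, let the time interval have length at most $S$, with
$S\ge1$.
\begin{enumerate}
\item[(a)] Suppose that the propagator of $v''=gv$ from $s'$ to $s$ is
$O(e^{|s-s'|})$. Adding $g_1+\Gamma'$ to $g$, where
$|g_1|+|\Gamma|\le\kappa\le1/S$, changes it by $O(\kappa Se^{|s-s'|})$.
\item[(b)] If $g=\Gamma'$ and $|\Gamma|\le1/S$, the propagator is $O(S)$.
\item[(c)] Let $v''=\Gamma'v$ on $[0,t_*]$. Suppose that $v<0$ and
$\kappa_*:=-v/(v'-\Gamma v)>0$ at~$t_*$, and that
$|\Gamma(t)|\,(\kappa_*+2(t_*-t))\le\frac14$ on $[0,t_*]$. Then $v\le v(t_*)$
on $[0,t_*]$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\tilde v=v'-\Gamma v$, the equation $v''=(g+g_1+\Gamma')v$ reads
\[
v'=\tilde v+\Gamma v,\qquad \tilde v'=(g+g_1-\Gamma^2)v-\Gamma\tilde v.
\]
Duhamel's formula gives (a), and Gronwall's lemma for $(v/S,\tilde v)$ gives
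(b). In (c), the ratio $\kappa=-v/\tilde v$ satisfies
$\kappa'=-(1-\Gamma\kappa)^2$. Going backwards, we find
$0<\kappa\le\kappa_*+2(t_*-t)$, and therefore $v'=(1-\Gamma\kappa)\tilde v>0$.
\end{proof}

\subsection{\emph{A priori} estimates}

Fix a smooth $\varphi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$.

\begin{lemma}\label{res}
Let $g$ solve the Vlasov equation in \eqref{V}, with $|g|\le a$ and $|q|\le1$ on
its support, and let $n[g]=\int g\dd q$. For fixed $y$ and $0<\delta\le1$,
\[
\int_{t_1}^{t_2}\!A\,\partial_yn[g]\dd t
=\int_{t_1}^{t_2}\!\!\int A\,\varphi(q/\delta)\,\partial_yg\dd q\dd t
+O\Bigl(a\log\frac2\delta+\frac a\delta\int_{t_1}^{t_2}|F|\dd t\Bigr).
\]
The integral of $A\,\partial_yn[g]$ along a ray $y+2t={\rm const}$ is $O(a)$.
\end{lemma}
\begin{proof}
On the support of $1-\varphi(q/\delta)$, write
$\partial_yg=-q^{-1}(\partial_tg+F\partial_qg)$ and integrate by parts in $t$
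and~$q$. The function $(1-\varphi(q/\delta))/q$ has norm $O(\log(2/\delta))$ in
$L^1(-1,1)$ and total variation $O(1/\delta)$. Along the rays one divides by
$q+2\ge1$ instead, and no cut-off is needed.
\end{proof}

It follows that second derivatives depend only polynomially on the linearised
flow.

\begin{lemma}\label{tame}
Let $D\ge2$ bound $\|f_0\|_{C^2}$, $\|\alpha_1\|_{C^3}$ and the linearised flow
along all the particles, between any two times in $[0,t]$. Then
$|\partial_y^2u|+|\partial_yF|+|\partial_y^2F|\le D^{C}$ on $[0,t]$, where $C$
is an absolute constant.
\end{lemma}
\begin{proof}
The first derivatives of $f,u,w,F$ are $O(D^2)$. Let
$M=\sup(|\partial_y^2u|+|\partial_y^2w|)$. Then $|\partial_y^2F|\le CM+D^C$.
By Duhamel's formula, the second derivatives of the flow along the particles,
and hence those of~$f$, are at most $D^C(1+M)$. Differentiate \eqref{W} twice
and integrate along the rays. All terms are $O(D^C)$, except the integrals of
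$A\,\partial_y^2n$. To these we apply the previous proof with $g=\partial_yf$,
which solves the Vlasov equation with the source
$-\partial_yF\,\partial_qf=O(D^4)$. We get
$M\le\delta D^C(1+M)+D^C/\delta$, and we choose $\delta=D^{-C}/2$.
\end{proof}

\section{Iterative procedure}

\subsection{Profile and scales}

In the Appendix we construct an even $\chi\in C_c^\infty(\R)$, with
$0\le\chi\le2$ and support in $\{1\le|b|\le2\}$, such that
\begin{equation}\label{G}
G(X)=\int\frac{\chi(b)}{b}\,(b-X)_+^{-1/2}\dd b
\end{equation}
attains a negative minimum at some $X_0$, and such that the function $W$
defined by
\[
W(0)=W'(0)=0,\qquad W''(Y)=G(X_0+Y)/|G(X_0)|
\]
has the following properties.
\begin{enumerate}
\item[(W1)] $-1=W''(0)\le W''\le2$, $W''\in L^1$, and all the derivatives of $W$
are bounded.
\item[(W2)] $W'(Y)\ge c_0\min(|Y|,1)$ for $Y\le0$, with $c_0>0$. On $(0,\infty)$,
$W'$ is first negative, then positive, and it has a positive limit.
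\end{enumerate}
For $Y''=-W'(Y)$ the origin is thus a saddle. The left branch of its unstable
manifold escapes. The right branch is a homoclinic loop, which turns at a point
where $W'>0$. We call this point the \emph{wall}.

Take $\ell_1$ large and define
\begin{gather*}
\ell_{k+1}=\exp\bigl((\log\ell_k)^2\bigr),\qquad\omega_k=\ell_k^{20},\qquad
\Delta_k=\omega_{k+1}^{-4},\\
r_k=\exp(-\ell_k^{3/4}),\qquad\eps_k=\exp(-\ell_k),\qquad
a_k=2\omega_k^2\eps_k.
\end{gather*}
The width $h_k$ of the $k$-th barrier will satisfy
\begin{equation}\label{h}
(\log\ell_k)^3\le\log(1/h_k)\le\ell_k^{1/2}.
\end{equation}
Consequently, \emph{each of the numbers $\omega_k$, $\omega_{k+1}$, $1/h_k$,
$1/r_k$, $1/\eps_k$ exceeds any fixed power of the preceding one.} Constants
do not depend on $k$ or $\ell_1$, and $o(1)$ tends to $0$ as $\ell_1\to\infty$,
uniformly in~$k$. We write $\eps^{b-}$ for $\eps^{b-o(1)}$. Within one step we
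drop the index $k$, and a subscript $+$ stands for $k+1$.

\subsection{Definition of the recurrence}

Step $k$ starts at a time $t_k$ near a point $y_k$. It adds to $f_0$ a
\emph{bunch}
\[
g_k(z)=a_k\,\chi(|z-z_k|/r_k),
\]
and it modifies $\beta(\zeta)$ for $\zeta>y_k+2t_k$. Before this modification,
$\beta$ is there equal to a constant $\beta_k$, multiplied by a fixed cut-off
which acts only for $\zeta\ge\frac12$ and plays no role. Let $\cS_{k-1}$ be the
solution with the first $k-1$ bunches. Put $\Pi_1=\R$ and
$\Pi_k=\{y\ge y_{k-1}-h_{k-1}\}$.

\begin{hypothesis}[at rank $k$]\label{hyp}
At time $t_k$ the solution $\cS_{k-1}$ has no particle in $\Pi_k$, and there
$A=\alpha_k(y)+\beta(y+2t)$. The potential
$V_k=\frac12(\alpha_k+\beta_k)^2+y$ satisfies
\[
V_k'(y_k)=0,\qquad
\bigl|\omega_k^{-2}V_k''(y_k+h_kY)-W''(Y)\bigr|\le\ell_k^{-10}
\quad\text{for }|Y|\le\omega_k^2.
\]
Moreover \eqref{h} holds, and $|\alpha_k''|\le\omega_k^3$,
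$|\alpha_k'''|\le h_k^{-C_0}$ on $\Pi_k$.
\end{hypothesis}

Here $C_0$ is an absolute constant coming from Lemma~\ref{tame}. To start, we
take $t_1=y_1=\beta_1=0$, $\log(1/h_1)=\ell_1^{1/2}$, and
\[
\alpha_1(y)=\bigl(1-2y+2\omega_1^2h_1^2\,W(y/h_1)\bigr)^{1/2}
\]
for $|y|\le\frac1{10}$, with a fixed cut-off outside. All later changes are
small, so that $A_k:=\alpha_k(y_k)+\beta_k=1+o(1)$ and
$\alpha_k'(y_k)=-1+o(1)$.

The variables of step $k$ are
\[
s=\omega(t-t_k),\qquad Y=\frac{y-y_k}{h},\qquad Q=\frac q{\omega h},\qquad
\cF=\frac F{\omega^2h},
\]
in which the characteristics solve $Y'=Q$, $Q'=\cF$. We regard $\beta$ as a
function of $\varsigma=\frac\omega2(\zeta-y_k-2t_k)$, while $\beta'$ still means
$\mathrm{d}\beta/\mathrm{d}\zeta$. At $\zeta=y+2t$ we have
$\varsigma=s+\omega hY/2$, which is extremely close to~$s$. Fix a smooth
non-decreasing $\sigma$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on
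$[\frac34,\infty)$.

\begin{proposition}\label{step}
Suppose that the steps $i<k$ have been performed, so that Hypothesis~\ref{hyp}
holds at rank~$k$. One can choose $z_k$ as in Lemma~\ref{insert} below, and
modify $\beta$, so that the following holds for some $s_3=(2+o(1))\ell$ and
$U\asymp1$.
\begin{enumerate}
\item[(R1)] For $0\le\varsigma\le s_3$, $\beta'=-\omega^2h\,c(\varsigma)/A_k$.
The control $c$ vanishes near both ends, and its primitive and each of its
derivatives are bounded independently of~$k$. Afterwards $\beta$ increases by
two \emph{kicks}
\[
B_1\,\sigma\Bigl(\frac{\varsigma-s_3}\Delta\Bigr),\qquad
B_2\,\sigma\Bigl(\frac{\varsigma-s_3-\omega^{-3/4}}\Delta\Bigr),\qquad
B_1,B_2=\bigl(\tfrac12+o(1)\bigr)U\omega^2h.
\]
The time $t_{k+1}$ is given by $s=s_3+\omega^{-3/4}+\Delta$.
\item[(R2)] The particles of $g_k$ satisfy $|Y|\le C\ell^2$ and $|Q|\le C\ell$
for $0\le s\le s_3$. The linearised flow along them is $O(e^{s_3})$ on
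$[0,s_3+\Delta]$.
\item[(R3)] Hypothesis~\ref{hyp} holds at rank $k+1$, with
$0<y_{k+1}-y_k\le Ch$ and $h_{k+1}=\eps^{2+o(1)}$.
\end{enumerate}
\end{proposition}

By Lemma~\ref{causal}(c), each modification of $\beta$ leaves the earlier
evolution unchanged. By (R1), it is $O(h_k^{1/2})$ in every fixed $C^m$ norm.
Step $k$ lasts $O(\ell_k/\omega_k)$, so all the times involved are at most
\[
T_*:=C\sum_k\ell_k/\omega_k=o(1),
\]
and the steps after the $k$-th take a total time less than $\omega_k^{-2}$.
The rest of this section prepares step $k$, assuming the proposition for the
steps $i<k$.

\subsection{Outgoing and incoming particles}

We say that a solution is \emph{ordered at rank $i$} if the bunches of index
less than $i$ leave $\Pi_i$ for good, with $A=\alpha_i+\beta$ behind them,
before any other bunch enters $\Pi_i$. Lemma~\ref{insert} will show inductively
that our solutions are ordered at every rank.

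In such a solution we write, in $\Pi_i$ and from then on,
\[
u=\alpha_i'+\tilde u,\qquad w=\beta'+\tilde w,\qquad F=F_0+F_1,\qquad
F_0=-1-(\alpha_i+\beta)(\alpha_i'+\beta').
\]
The terms $\tilde u,\tilde w,F_1$ are generated by the bunches of index at
least~$i$. By \eqref{W} and Lemma~\ref{res}, $\partial_y\tilde w=O(a_i)$. Hence
\begin{equation}\label{F1}
|F_1|+|\partial_tF_1|\le Ca_i,\qquad
\partial_yF_1=-A\,\partial_y\tilde u+O(a_i\omega_i^3).
\end{equation}
In the variables of step $i$, for $s\ge0$ and $|Y|\le\omega^2$,
Hypothesis~\ref{hyp} and (R1) give
\begin{align}
\partial_Y\cF_0&=-W''(Y)+O(\ell^{-10}),\qquad|\partial_Y^2\cF_0|\le h^{-C},
\label{F0a}\\
\cF_0&=-W'(Y)+c(s)+O\bigl(\ell^{-10}(1+|Y|)\bigr)&&(s\le s_3),\label{F0b}\\
\cF_0&=-c_*(s)+O\bigl(1+\ell^{-10}|Y|\bigr)&&(s\ge s_3).\label{F0c}
\end{align}
Here $c_*\ge0$ is supported in the two kicks, and its integral over each of
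them is $(\frac14+o(1))U\omega$.

Consider a characteristic with $|Y|\le\omega^2$ and $|Q|\asymp\omega$ on an
interval of length $O(\ell)$. Along it,
$\partial_Y\cF_1=Q^{-1}(\frac{\mathrm d}{\mathrm ds}-\partial_s)\cF_1$, whose
integral is $O(\eps^{1-})$ by \eqref{F1}. Since $W''\in L^1$, we obtain on every
subinterval
\begin{equation}\label{fast}
\Bigl|\int\partial_Y\cF\dd s\Bigr|\le C\ell^{-9}.
\end{equation}

\begin{lemma}\label{out}
Let a solution be ordered at rank $i$, and let bunch $i$ satisfy $|Y|\le C\ell^2$,
$|Q|\le C\ell$ at $s=s_3$, in the variables of step~$i$. From the end of the
first kick until $T_*$, its particles satisfy $-Q\asymp\omega$ and
$Y\ge-C\omega^{1/4}$, and the linearised flow along them is bounded. They are
outside $\Pi_{i+1}$ for $s\ge s_3+\omega^{-4/5}$.
\end{lemma}
\begin{proof}
The remaining rescaled time is at most $2\omega^{-3/4}$. The bounds on $Y$ and
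$Q$ follow from \eqref{F1} and \eqref{F0c}, since $\ell^2/\omega\ll\omega^{-4/5}$.
The bound on the flow follows from \eqref{fast} and Lemma~\ref{lin}(b).
\end{proof}

Let $\mathcal B_k$ be the box $|y-y_k|\le h_k^{1/2}$, $|q|\le h_k^{1/2}$.

\begin{lemma}\label{in}
Consider a characteristic of $\cS_{k-1}$ which is in $\mathcal B_k$ at time
$t_k$. For every $i<k$:
\begin{enumerate}
\item[(a)] it is in $\mathcal B_i$ at time $t_i$, has $Q\asymp\omega$ from then
until the second kick of step $i$, and enters $\Pi_{i+1}$ only a rescaled time
$O(1/\omega)$ before this kick;
\item[(b)] from $t=0$ to the end of the first kick of step $i$, it stays to the
left of bunch~$i$, at a distance at least $h_i$.
\end{enumerate}
The linearised flow along it, in the variables $(y,q)$, is bounded by
$\omega_k$ on $[0,t_k]$.
\end{lemma}
\begin{proof}
Suppose that it is in $\mathcal B_{i+1}$ at time $t_{i+1}$, and follow it
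backwards using \eqref{F1}, \eqref{F0b} and \eqref{F0c}. It has
$Q=(\frac14+o(1))U\omega$ between the kicks and $Q=(\frac12+o(1))U\omega$ before
them. Hence $-C\omega\ell\le Y\le-C^{-1}\omega^{1/4}$ for $0\le s\le s_3+\Delta$.
This proves (a), by descending induction on~$i$. As $\omega^{1/4}=\ell^5$, it
also proves (b) for $t\ge t_i$.

Estimate \eqref{fast} applies until the second kick. During that kick the
characteristic is in $\Pi_{i+1}$. There $|\partial_yF|\le C\omega_{i+1}^3$, by
Hypothesis~\ref{hyp} and because the bunches $i'>i$ still have gradients
$O(a_{i'}\omega_{i'}/r_{i'})$, by Lemma~\ref{insert} at the earlier ranks. Since
$\Delta_i=\omega_{i+1}^{-4}$, \eqref{fast} holds on the whole of step~$i$. By
Lemma~\ref{lin}(b), step $i$ contributes a factor at most $\omega_i^C$ to the
flow, and the product of these factors is less than $\omega_k$.

It remains to prove (b) for $t<t_i$. At time $t_i$, join a particle of bunch $i$
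to our characteristic by a segment. This segment lies in $\mathcal B_i$, and its
direction $(v,v')$ satisfies $v\le-h_i$, $v'>0$ and $-v/v'\le C\ell_i/\omega_i$.
Along each characteristic through the segment, the primitive
$\Gamma=\int_0^t\partial_yF$ is $O(\omega_{i'}\ell_{i'}^{-9})$ during step
$i'<i$, while $t_i-t=O(\ell_{i'}/\omega_{i'})$. So Lemma~\ref{lin}(c) applies.
Integrating its conclusion along the segment gives (b).
\end{proof}

\subsection{Insertion of a new bunch}

\begin{lemma}\label{insert}
Let $\hat Z$ be a point with $|Y|,|Q|\le\frac12$ in the variables of step $k$.
Let $z^-(t)$ be the characteristic of $\cS_{k-1}$ through $\hat Z$ at time $t_k$,
and add the bunch $g_k$ with $z_k=z^-(0)$. The new solution exists on $[0,t_k]$
and is ordered at all ranks $i\le k$. Each bunch $i<k$ evolves as before until
the end of its first kick. On the disc $|z-z_k|\le r^{1/2}$, the linearised flow
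is bounded by $\omega$ and the second derivatives of the flow by $h^{-C}$. The
\emph{centre}, that is, the characteristic issued from $z_k$, arrives within
$h^{-C}r$ of~$\hat Z$.
\end{lemma}
\begin{proof}
We argue by continuity in $t$. Assume that the characteristics issued from the
disc stay within $r^{1/3}$ of $z^-(t)$, and that the linearised flow along them
is at most $2\omega$. As $r^{1/3}$ is much smaller than all the margins in
Lemma~\ref{in}, they have the same positions relative to the earlier bunches as
$z^-$. They also move to the right until they are in $\Pi_k$.

Let $\gamma(t)$ be the largest value of $y$ reached by the new bunch up to
time~$t$. No particle enters $\{y>\gamma(t)\}$. Indeed, bunch $i<k$ is inside
this region until the end of its first kick, and moves to the left afterwards by
Lemma~\ref{out}. By Lemma~\ref{causal}(b), the new solution coincides with
$\cS_{k-1}$ in this region. In particular it is ordered. Lemma~\ref{out} and the
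proof of the flow bound in Lemma~\ref{in} therefore apply to it, and the bound
$2\omega$ improves to~$\omega$.

By (R2) and (R3), the linearised flow along all the particles is at most
$h^{-2}$. So the solution continues, and Lemma~\ref{tame} gives
$|\partial_yF|+|\partial_y^2F|\le h^{-C}$. This bounds the second derivatives of
the flow on the disc.

The new bunch has diameter $O(\omega r)$, and the two forces agree to its right.
At the centre they therefore differ by at most $h^{-C}r$ until the bunch is in
$\Pi_k$, and by $O(a)$ afterwards, by \eqref{F1}. Variation of constants along
the flow of $\cS_{k-1}$ shows that the centre stays within $h^{-C}r$ of $z^-(t)$.
The image of the disc then stays within $2\omega r^{1/2}\ll r^{1/3}$ of $z^-(t)$,
which closes the argument.
\end{proof}

\section{Amplification of the barrier}

We now prove Proposition~\ref{step}. The earlier bunches are outside $\Pi_k$ and
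are controlled by Lemma~\ref{out}, so only bunch $k$ has to be studied. Let
$\hat f(s,Y,Q)$ be its distribution function divided by $a$, and set
\[
I(s,Y)=\eps\int_0^s\!\!\int A\,\partial_Y\hat f\dd Q\dd s'.
\]
By \eqref{W}, \eqref{F1} and Lemma~\ref{insert},
\begin{equation}\label{I}
\partial_y\tilde u=\omega^2I+O(\eps^{1-}),\qquad
\partial_Y\cF_1=-AI+O(\eps^{1-}),\qquad
|\cF_1|+|\partial_s\cF_1|\le\eps^{1-}.
\end{equation}
For $\eps^2\le\delta\le1$, Lemma~\ref{res} becomes
\begin{equation}\label{dI}
\bigl[I\bigr]_{s'}^{s''}=\eps\int_{s'}^{s''}\!\!\!\int A\,\varphi(Q/\delta)\,
\partial_Y\hat f\dd Q\dd s
+O\Bigl(\eps^{1-}+\frac\eps\delta\int_{s'}^{s''}|\cF|\dd s\Bigr).
\end{equation}
The first term on the right is $O(\eps\delta\int\|\nabla\hat f\|_\infty\dd s)$.

Before the kicks, $\cF$ is bounded for $|Y|\le\ell^3$. Hence the particles keep
$|Q|\le C\ell$ and $|Y|\le C\ell^2$ for $s=O(\ell)$. We only consider
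characteristics with $|Y|,|Q|\le\ell^3$. By (W1) and \eqref{F0a}, the coefficient
$g=\partial_Y\cF_0$ satisfies $|1+g|\le2+O(\ell^{-10})$. Differentiating
$v^2+v'^2$, we see that the propagator of $v''=gv$ is $O(e^{|s-s'|})$.

\subsection{Formation of a filament}

Set $s_1=1.1\,\ell$.

\begin{lemma}\label{small}
For $s\le s_1+C$ and any control as in {\rm(R1)}, we have
$|\partial_Y\cF_1|\le\eps^{1/3}$, and the linearised flow is $O(e^{|s-s'|})$.
\end{lemma}
\begin{proof}
As long as the first bound holds, the second follows from Lemma~\ref{lin}(a).
Then $\|\nabla\hat f\|_\infty\le\eps^{-1.1-o(1)}$. Taking $\delta=\eps^{0.55}$ in
\eqref{dI} gives $|I|\le\eps^{0.45-}$, which improves the first bound.
\end{proof}

On $[0,s_1]$ we take $c(s)=-\ell^{-3}s\,\sigma(s)$. This slow tilt of the
potential gives the particles enough energy to leave the well. Let $Y_b(s)$ be
the zero of $W'-c(s)$ near $0$, and let $\bar Y=Y-Y_b$. Then $Y_b=O(\ell^{-2})$
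and $Y_b'=O(\ell^{-3})$. The \emph{zone} is the set where
$\xi_\pm:=\bar Y\pm Q$ satisfy $|\xi_\pm|\le\ell^{-2}$.

\begin{lemma}\label{clear}
Fix $R\ge1$. One can choose $\hat Z$ so that, on $[0,s_1]$:
\begin{enumerate}
\item[(a)] the centre satisfies $|\xi_\pm|\le\frac12\ell^{-2}$;
\item[(b)] a particle which leaves the zone does not return to it;
\item[(c)] at time $s_1$, all the particles satisfy $Y\le-R$ and $Q\le-R$,
except for a set of area at most $\eps^{1.1-}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the zone, $\xi_\pm'=\pm\xi_\pm+O(\ell^{-3})$. Let $\hat Z$ run over the
segment $\xi_-=0$, $|\xi_+|\le\frac14\ell^{-2}$. Then the bunch starts in the
zone, and $\xi_-$ remains $O(\ell^{-3})$ there. The centre can violate (a) only
by crossing $\xi_+=\pm\frac12\ell^{-2}$ transversally. Each of the two exits is
an open condition on $\hat Z$, and the two ends of the segment give different
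exits. By connectedness, (a) holds for some $\hat Z$.

A particle which leaves through $\xi_+=-\ell^{-2}$ has
$\bar Y\sim Q\sim-\frac12\ell^{-2}$. By (W2) it is accelerated to the left from
then on, and it satisfies $Y,Q\le-R$ after a time $O(\log\ell)$.

For a particle which leaves through $\xi_+=\ell^{-2}$, necessarily after $s=1$,
consider
\[
\mathcal H=\tfrac12Q^2+W(Y)-W(Y_b)-c\,\bar Y.
\]
At the exit $\mathcal H=O(\ell^{-5})$, and afterwards
$\mathcal H'=\ell^{-3}\bar Y+O(\ell^{-10})$ while $(Y,Q)$ is bounded. As
$\ell^{-5}\ll\bar Y^2$, the particle moves to the right and reaches
$\bar Y\asymp1$ in a time $O(\log\ell)$. It then follows the loop, which takes a
bounded time and raises $\mathcal H$ to the order $\ell^{-3}$. On its way back,
$Q^2\ge C^{-1}(\ell^{-3}+\bar Y^2)$ near the barrier. So it misses the zone,
crosses the barrier in a time $O(\log\ell)$, and escapes as in the first case.
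This proves (b).

The exceptional particles in (c) thus stay in the zone until $s_1-C\log\ell$.
The difference of two such characteristics solves $v''=(1+O(\ell^{-2}))v$. If
it is initially parallel to $(1,1)$, Lemma~\ref{lin}(a) shows that it grows like
$e^s$. At $s=0$, the exceptional set therefore meets each line of direction
$(1,1)$ in a set of diameter at most $\ell^Ce^{-s_1}$. As the flow preserves
area, (c) follows.
\end{proof}

\subsection{Alignment of the filament}

The control will vanish from a time $s_2$ until the kicks. Then $\beta$ is a
constant $\beta^*$, and $\cF_0=-\cU'(Y)$ is \emph{exactly} independent of time.
Let $Y_e$ be the maximum of $\cU$ near $0$, and $Y^*$ the zero of
$\cF(s_2,\cdot)$ near~$0$. Set
\[
\lambda^2=-\cU''(Y_e),\qquad e_u=(1,\lambda),\qquad e_s=(1,-\lambda).
\]
We have $Y_e=O(\ell^{-10})$, $\lambda=1+O(\ell^{-10})$ and
$Y^*-Y_e=O(\eps^{1-})$.

\begin{lemma}\label{steer}
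One can choose $s_2\le s_1+C$ and the control on $[s_1,s_2]$ so that, at time
$s_2$, the centre is at $(Y^*,0)$, and the linearised flow along it maps $(1,1)$
at $s=0$ to a multiple of $e_u$.
\end{lemma}
\begin{proof}
Fix $Y_c$ with $W''(Y_c)>0$. Fix $c_1,c_2\in C_c^\infty(0,\frac12)$ such that the
solutions of $v''=v+c_m$ starting from rest at $0$ reach the two basis vectors
of $\R^2$ at time~$1$. For $\tau\ge0$ and $b\in\R^2$, set $s_2=s_1+\tau+3$ and
\begin{align*}
Y_\tau(s)&=Y_c\,[\sigma(s-s_1)-\sigma(s-s_1-1-\tau)],\\
c(s)&=Y_\tau''+W'(Y_\tau)+\sum_{m=1,2}b_m\,c_m(s-s_2+1)
-\ell^{-3}s\,(1-\sigma(s-s_1)).
\end{align*}
Consider first the model equation $Y''=-W'(Y)+c$, without the last term of~$c$.
The solution starting from rest at $(s_1,0)$ follows $Y_\tau$ until $s_2-1$, and
ends at $(Y,Q)=b+O(|b|^2)$. It stays a time $\tau$ at $Y_c$, where the
linearised flow rotates. Hence the continuous polar angle of the image of
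$(1,1)$ tends to $-\infty$ as $\tau\to\infty$.

We can thus fix $m_0\in\mathbb Z$, a large $\tau_0$ and a small $b_0$ with the
following property on the box $[0,\tau_0]\times[-b_0,b_0]^2$. Each of the three
functions ``final angle $-\frac\pi4+m_0\pi$'', $Y(s_2)$ and $Q(s_2)$ has strictly
opposite signs on the corresponding pair of opposite faces.

By Lemmas~\ref{lin}(a), \ref{small} and \ref{clear}(a), the corresponding
quantities for the true centre differ from these by $O(1/\ell)$. The same is true
if we subtract $\arctan\lambda$ instead of $\frac\pi4$, and $Y^*$ from $Y(s_2)$.
These quantities are continuous in $(\tau,b)$ by Lemma~\ref{local}. The
Poincar\'e--Miranda theorem, a form of Brouwer's theorem, says that such sign
conditions force a common zero.
\end{proof}

The bounds on this control depend only on $W$. We fix $R$ in Lemma~\ref{clear} so
large that the particles with $Y,Q\le-R$ at time $s_1$ keep $Y<-1$ and $Q<0$
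until $s_2$. By (W2), they do so until the kicks as well.

Let $\Lambda$ be the derivative, at the centre, of the map which takes $(Y,Q)$ at
$s=0$ back to $(y,q)$ at $t=0$. By Lemma~\ref{insert},
$\|\Lambda\|\le\omega^2h$ and $\|\Lambda^{-1}\|\le\omega/h$. Let $N$ be the
vector at $s=0$ which the linearised flow along the centre maps to $e_s$
at~$s_2$. This flow preserves area and stretches $(1,1)$ by a factor
$\asymp e^{s_1}$, so $|N|\asymp e^{s_1}$. The thickness of the filament is
\[
\theta=r/|\Lambda N|=\eps^{1.1+o(1)}.
\]
We write points at time $s_2$ as $Z=(Y^*,0)+\xi e_u+\eta e_s$.

\begin{lemma}\label{sheet}
For $|\xi|+|\eta|\le\eps^{0.85}$, $\hat f(s_2)$ vanishes unless
$|\eta|\le3\theta$, and
\[
\nabla\hat f(s_2)=\theta^{-1}\bigl(\chi'(\eta/\theta)\,\nabla\eta+O(r^{1/4})\bigr).
\]
\end{lemma}
\begin{proof}
Along two characteristics at distance at most $d$, the coefficients
$\partial_Y\cF$ differ by at most $h^{-C}d+2\eps^{1/3}$. We use this fact with
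Lemma~\ref{lin}(a).

At $s=0$, take the segment through the centre with direction $(1,1)$ and length
$\eps^{0.8}e^{-s_1}$. Its image stays within $C\eps^{0.8}$ of the centre. By
Lemma~\ref{steer}, at time $s_2$ it is a graph $\eta(\xi)$ through the origin,
with slope $O(\ell\eps^{1/3})$, defined at least for $|\xi|\le\eps^{0.85}$. So
every $Z$ in the statement can be written $Z=Z'+\rho\,e_s$, with $Z'$ on this
graph and $\rho=\eta+O(\eps^{1.18})$.

Suppose that $Z$ is a particle. It is in the zone at time $s_1$, hence on all of
$[0,s_1]$ by Lemma~\ref{clear}(b). The difference of the characteristics through
$Z$ and $Z'$ then solves the linearised equation of the centre, up to an error
$O(\ell^{-2})$ in the coefficient. At $s=0$ it equals
$\rho\,(N+O(e^{s_1}/\ell))$, and it is also $O(\omega r/h)$. Therefore
$|\rho|\le r^{2/3}e^{-s_1}$.

For any $\rho$ in this range, the backward characteristic stays within
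$Cr^{2/3}$ of the centre. Using also Lemma~\ref{insert}, we find that the
derivative of the backward flow down to $t=0$ differs from its value at the
centre by $O(r^{1/3}|\Lambda N|)$. At the centre, this derivative maps $e_s$ to
$\Lambda N$ and $e_u$ to a vector of size $O(\eps|\Lambda N|)$. In particular the
initial position $z$ of $Z$ satisfies
\[
z-z_k=\rho\,\bigl(\Lambda N+O(r^{1/3}|\Lambda N|)\bigr)+O(\eps^{1.9-}).
\]
Since $\hat f(s_2,Z)=\chi(|z-z_k|/r)$ and $\chi$ vanishes near $0$, both
assertions follow.
\end{proof}

\subsection{Free evolution}

Let $Y_w>Y_e$ be the wall of $\cU$, defined by $\cU(Y_w)=\cU(Y_e)$, and let
$U=\cU'(Y_w)\asymp1$. Let $(Y^u,Q^u)(s)$ be the homoclinic orbit of $\cU$ which
turns at $s=0$. Since
$\cU''(Y_e+d)+\lambda^2=O(\min(|d|+\ell^{-10},h^{-C}|d|))$, conservation of
energy gives
\begin{equation}\label{tail}
Y^u(-s)-Y_e=\kappa_0e^{-\lambda s}\bigl(1+O(h^{-C}e^{-\lambda s})\bigr),
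\qquad\kappa_0\asymp1.
\end{equation}
The energy spread of the particles which reach the wall at time $s$ will be
\[
\mu(s)=2\lambda^2\kappa_0\,\theta\,e^{-\lambda(s-s_2)}.
\]
We define $s_3$, and $\mu_3=\mu(s_3)$, by
\begin{equation}\label{s3}
\frac{\sqrt2\,A_k^2\,U\,|G(X_0)|}{\lambda}\,\frac{\eps}{\sqrt{\mu_3}}
=K:=\frac{\omega_+^2}{\omega^2}.
\end{equation}
Thus $\mu_3=\eps^{2+o(1)}$ and $s_3-s_2=(0.9+o(1))\ell$.

The Lipschitz constant of $\cF_1$ becomes large before $s_3$. The next lemma
shows that this hardly affects the linearised flow.

\begin{lemma}\label{free}
On $[s_2,s_3]$, every characteristic satisfies
$|\int\partial_Y\cF_1\dd s|\le\eps^{1/20}$ on all subintervals, and the
linearised flow is $O(e^{|s-s'|})$. Moreover
$\|\nabla\hat f(s)\|_\infty\le\omega^C/\mu(s)$ and $|I|\le\omega^CK$.
\end{lemma}
\begin{proof}
We again argue by continuity. As long as the first bound holds,
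Lemma~\ref{lin}(a) gives the second. Hence
$\|\nabla\hat f\|_\infty\le C\|\Lambda\|e^s/r\le\omega^C/\mu(s)$, and \eqref{dI}
with $\delta=\sqrt{\mu_3}$ gives $|I|\le\omega^CK$.

Near the critical points of $\cU$ we can do better. Apply \eqref{dI} on $[s_2,s]$
with $\delta\asymp\eps\,(|\cU'(Y)|+\eps^{0.9})^{1/2}$. This gives
\begin{equation}\label{half}
|\partial_Y\cF_1(s,Y)|\le2\eps^{1/3}+\eps^{-o(1)}|\cU'(Y)|^{1/2}.
\end{equation}
Now let $\delta=\eps^{1/4}$ and $\kappa=\delta^2/(Q^2+\delta^2)$. Along a
characteristic,
\[
\partial_Y\cF_1=\frac Q{Q^2+\delta^2}
\Bigl(\frac{\mathrm d}{\mathrm ds}-\partial_s\Bigr)\cF_1+\kappa\,\partial_Y\cF_1.
\]
By \eqref{I} and an integration by parts, the first term has integral
$O(\eps^{1-}\delta^{-2})$. Since $Q'=-\cU'+O(\eps^{1-})$, another integration by
parts gives
\[
\int\kappa\,\cU'^2\dd s=-\delta\int\cU'\dd\arctan(Q/\delta)+O(\eps^{1-})
=O(\delta\ell^C).
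\]
By \eqref{half} and H\"older's inequality, the second term has integral at most
$\eps^{1/16-}$. This improves the first bound.
\end{proof}

Let $\Psi(s,Y)$ be the full potential
$\frac12A^2+y-\int_y^\infty(E-1)$, divided by $\omega^2h^2$. Then
$\partial_Y\Psi=-\cF$. While $\beta$ is constant, the time derivative of the
unscaled potential is $2A\tilde w-\int_y^\infty\!\int qf$. By
Lemma~\ref{causal}(a), it is bounded by $C$ times the mass to the right of~$y$.
Lemma~\ref{clear}(c) therefore gives $|\partial_s\Psi|\le\eps^{2.1-}$ for
$Y\ge-1$. Consequently
\begin{equation}\label{H}
H=\tfrac12Q^2+\Psi(s_2,Y)-\Psi(s_2,Y^*)\quad\text{varies by at most }\eps^{2.1-}
\end{equation}
on $[s_2,s_3]$, along characteristics which stay in $Y\ge-1$. This is much less
than $\mu_3$, and it is the reason for discarding most of the bunch.

Let $Y_w^*=Y_w+O(\eps^{1-})$ be the point near the wall where
$\Psi(s_2,Y_w^*)=\Psi(s_2,Y^*)$. Put $H_0=\frac12Q^2+U(Y-Y_w^*)$.

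\begin{lemma}\label{wall}
For $s_3-\ell/50\le s\le s_3$, $|Y-Y_w^*|\le\eps^{1.98}$ and $|Q|\le\eps^{0.99}$,
\[
\partial_Y\hat f=\frac U{\mu(s)}\Bigl(\chi'\bigl(H_0/\mu(s)\bigr)
+O(r^{1/4})\,\mathbf 1_{\{|H_0|\le4\mu(s)\}}\Bigr).
\]
\end{lemma}
\begin{proof}
At such a point, $H=H_0+O(\eps^{2.9})=O(\eps^{1.98})$. Follow the characteristic
backwards. During a time $\ell/4$, Gronwall's lemma keeps it within
$\eps^{0.74-}$ of the homoclinic orbit turning at time~$s$. By \eqref{tail}, we
then have $Q>0$ and
\[
d:=Y-Y^*=\kappa_0e^{-\lambda\ell/4}\bigl(1+O(\eps^{0.2})\bigr).
\]
Near $Y^*$, Lemma~\ref{small} gives
$\partial_Y^2\Psi(s_2,\cdot)=-\lambda^2+O(\eps^{1/3}+h^{-C}|d|)$. So \eqref{H}
yields $Q=\lambda d\,(1+O(\eps^{0.07}))$ as long as $d\ge\eps^{0.95}$.
Integrating $d'=Q$, we find that this remains true down to time $s_2$, where
\[
\xi=\kappa_0e^{-\lambda(s-s_2)}\bigl(1+O(\eps^{0.06})\bigr),\qquad
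\eps^{0.9+o(1)}\le\xi\le\eps^{0.88-}.
\]
At that time $H=-2\lambda^2\xi\eta+O(\eps^{1/3}\xi^2)$. Together with \eqref{H},
this gives
\[
\eta/\theta=-\bigl(1+O(\eps^{0.06})\bigr)H_0/\mu(s)+O(\eps^{0.09}).
\]
In particular the point lies in the domain of Lemma~\ref{sheet}.

It remains to transport the gradient. The characteristic stays within
$\eps^{1/4-}$ of the homoclinic orbit. By Lemmas~\ref{lin}(a) and \ref{free}, the
two linearised flows between $s$ and $s_2$ differ by $O(\eps^{1/21}e^{s-s_2})$.
The linearised flow along the homoclinic orbit transports the gradient
$(\cU',Q)$ of the energy exactly. This gradient equals $(U,0)$ at time~$s$, and
$-2\lambda^2\kappa_0e^{-\lambda(s-s_2)}(\nabla\eta+O(\eps^{0.8}))$ at time $s_2$.
Hence $\nabla\eta/\theta$ is transported to
$-\mu(s)^{-1}((U,0)+O(\eps^{1/21}))$. We conclude with Lemma~\ref{sheet}, since
$\chi'$ is odd.
\end{proof}

\subsection{The new barrier}

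\begin{lemma}\label{trace}
Let $X=U(Y-Y_w^*)/\mu_3$. For $|X|\le2\omega_+^2$,
\[
A_k\,I(s_3,Y)=K\Bigl(\frac{G(X)}{|G(X_0)|}+O(\ell_+^{-11})\Bigr).
\]
\end{lemma}
\begin{proof}
We use \eqref{dI} on $[0,s_3]$ with $\delta=\eps^{0.99}$. The remainder is at
most $\eps^{0.01-}$. So is the contribution of the times before
$s_0:=s_3-\ell/50$, when $\|\nabla\hat f\|_\infty\le\eps^{-1.98-o(1)}$.

On $[s_0,s_3]$ we insert Lemma~\ref{wall} and $A=A_k+O(h^{1/2})$. For fixed $Y$,
the set $\{Q:|H_0|\le4\mu\}$ has measure $O(\sqrt\mu)$, and
$\int\mu(s)^{-1/2}\dd s=O(\mu_3^{-1/2})$. The errors therefore contribute
$O((r^{1/4}+h^{1/2})K)$. The main term is a time derivative:
\[
\frac U\mu\,\chi'(H_0/\mu)=\frac U{\lambda H_0}\,\partial_s\bigl[\chi(H_0/\mu)\bigr].
\]
The endpoint $s_0$ contributes $O(\eps\,\mu(s_0)^{-1/2})=O(\eps^{0.01-})$. At the
endpoint $s_3$, the cut-off equals $1$ on the support of $\chi(H_0/\mu_3)$. The
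substitution $b=H_0/\mu_3=Q^2/(2\mu_3)+X$ gives
\[
\int\frac{\chi(H_0/\mu_3)}{H_0}\dd Q=\sqrt{\frac2{\mu_3}}\;G(X).
\]
The lemma now follows from \eqref{s3}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{step}]
We apply the first kick with $B_1=\frac12U\omega^2h$, and we check that it does
not alter the trace. Let $s_4\le s_3+\Delta$ be the time at which
$\int_{s_3}^{s_4}c_*=\ell^2$.

As long as $|I|\le\omega^CK$, the linearised flow during the kick is bounded,
because $\omega^CK\Delta\ll1$. Thus
$\|\nabla\hat f\|_\infty\le\omega^C/\mu_3$. On $[s_3,s_4]$ we have
$\int|\cF|\dd s\le C\ell^2$. Taking $\delta=(\mu_3/\Delta)^{1/2}$ in \eqref{dI},
we see that $I$ changes on this interval by at most
\[
\omega^C\Delta^{1/2}K\le\ell_+^{-11}K.
\]
After $s_4$, all the particles have $Q\le-1$ by \eqref{F0c}. With $\delta=1$, the
first term of \eqref{dI} vanishes, so $I$ changes by at most $\eps^{1-}$. The
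bound on $I$ therefore persists, and (R2) holds.

By Lemma~\ref{out}, the bunch leaves $\Pi_{k+1}$ before the second kick. By
Lemma~\ref{causal}(a), it leaves behind a vacuum wave $\alpha_{k+1}+\beta$, with
\[
\alpha_{k+1}''=\alpha_k''+\omega^2I(s_3)+O(\ell_+^{-11}\omega_+^2).
\]
In particular $|\alpha_{k+1}''|\le\omega_+^3$. Define
\[
h_{k+1}=h\,\mu_3/U,\qquad y_{k+1}=y_k+hY_w^*+h_{k+1}X_0.
\]
Then $\log(1/h_{k+1})=(2+o(1))\ell$, which gives \eqref{h} at rank $k+1$.

At $y_{k+1}$ we have
$1+(\alpha_{k+1}+\beta^*)\alpha_{k+1}'=(U+o(1))\omega^2h$ and
$\alpha_{k+1}'=-1+o(1)$. Hence $V_{k+1}'(y_{k+1})=0$ for a level
\[
\beta_{k+1}=\beta^*+(1+o(1))U\omega^2h.
\]
We reach this level with the second kick, $B_2=\beta_{k+1}-\beta^*-B_1$. This
completes (R1).

Next, $V_{k+1}''=\alpha_{k+1}'^2+(\alpha_{k+1}+\beta_{k+1})\alpha_{k+1}''$, and
$\alpha_{k+1}+\beta_{k+1}=A_k+O(h^{1/2})$ near $y_{k+1}$. Since
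$|\alpha_k''|\le\omega^3\ll\ell_+^{-11}\omega_+^2$, Lemma~\ref{trace} gives
\[
\omega_+^{-2}\,V_{k+1}''(y_{k+1}+h_{k+1}Y)=W''(Y)+O(\ell_+^{-11})
\qquad(|Y|\le\omega_+^2).
\]
Finally, by (R2) and Lemmas~\ref{out} and \ref{insert}, the linearised flow along
all the particles is at most $\eps^{-2-o(1)}\le h_{k+1}^{-2}$ on $[0,t_{k+1}]$.
So $\cS_k$ exists up to $t_{k+1}$. Lemma~\ref{tame} gives
$|\alpha_{k+1}'''|\le h_{k+1}^{-C_0}$, with $C_0$ independent of~$k$. This
proves~(R3).
\end{proof}

\section{Blow-up of classical solutions}

\begin{theorem}\label{main}
Let $n_{\rm ext}=0$, $T>0$, $m\in\mathbb N$ and $\eta>0$. There exist
$A_0,\dot A_0\in C_c^\infty(\R)$ and $0\le f_0\in C_c^\infty(\R^2)$, with
$\|f_0\|_{C^m}\le\eta$, such that the smooth solution of
\eqref{vla}--\eqref{max} with $E_0=1+\int_x^\infty n_0$ has a lifespan $T^*<T$.
On $[0,T^*)$, the support of $f$ and the functions $f$, $n$, $E$, $\partial_xE$,
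$A$, $\partial_tA$, $\partial_xA$ are bounded, but
\[
\limsup_{t\uparrow T^*}\|\partial_x^2A(t)\|_{L^\infty}=\infty.
\]
In particular, these data launch no characteristic solution on $[0,T]$.
\end{theorem}
\begin{proof}
Take $\ell_1$ so large that $T_*<\min(T,T_0)$, and apply Proposition~\ref{step}
for $k=1,2,\dots$ For each fixed $m'$, we have
$\|g_k\|_{C^{m'}}\le C_{m'}a_kr_k^{-m'}$, and the $k$-th modification of $\beta$
is $O(h_k^{1/2})$ in $C^{m'}$. Both bounds are summable in~$k$. So the data of
$\cS_k$ converge in $C^\infty$, with supports in a fixed compact set. The limit
satisfies $\|f_0\|_{C^m}\le\eta$ if $\ell_1$ is large.

Suppose that the limit data had a smooth solution on $[0,T_*]$. By
Lemma~\ref{local}, $\partial_y^2A$ would be bounded on $[0,T_*]$ for the solutions
$\cS_k$, uniformly for large~$k$. But in $\cS_{k-1}$, Hypothesis~\ref{hyp} gives
\[
\partial_y^2A(t_k,y_k)=\alpha_k''(y_k)=-(1+o(1))\,\omega_k^2\longrightarrow-\infty.
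\]
Hence $T^*\le T_*$. The bounds on $[0,T^*)$ are those of \eqref{low}. Since
$\partial_yF=n-(u+w)^2-A\,\partial_y^2A$, the remaining assertions follow from
Lemma~\ref{local}.
\end{proof}

The construction takes place in an arbitrarily small interval, so it can be
embedded in other settings.

\begin{corollary}\label{cor}
Let $n_{\rm ext}$ be smooth, bounded together with its derivatives, and equal to
zero on an open interval. For every $T>0$, there are data with
$f_0\ge0$, $A_0$, $\dot A_0$ in $C_c^\infty$ which launch no characteristic
solution on $[0,T]$. If $n_{\rm ext}$ is periodic with positive mean, the same
holds for some smooth, periodic, neutral data with compact support in~$p$.
\end{corollary}
\begin{proof}
We may assume that the interval contains $[-2d,2d]$ and that $4d$ is less than
the period. Take the data of Theorem~\ref{main}, and cut off $A_0$ and $\dot A_0$
outside $[-d,d]$. In the periodic case, add electrons with $|p|\le1$ away from
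$[-d,d]$ to achieve neutrality, and extend periodically. Choose the constant in
$E_0$ so that $E_0$ is unchanged on $[-d,d]$.

For large $\ell_1$, all the speeds stay below $3$ up to time $T_*$, by the argument
that gave \eqref{low}. Using $\partial_tE=j$, we see as in Lemma~\ref{causal}
that the new solution and that of Theorem~\ref{main} coincide in the triangle
$|x|\le d-3t$ while both exist. Outside this triangle, the solution of
Theorem~\ref{main} has $\partial_yu=\alpha_1''$, and $\partial_yw$ is bounded by
Lemma~\ref{res}. So its blow-up occurs inside the triangle, and the new solution
cannot be a characteristic solution on $[0,T_*]$.
\end{proof}

\appendix
\section{Construction of the profile}

\begin{lemma}
There is a function $\chi$ as in Section~{\rm3.1} for which {\rm(W1)} and
{\rm(W2)} hold.
\end{lemma}
\begin{proof}
Let $\chi(b)=|b|\,\nu(|b|)$, where $\nu$ is smooth, $0<\nu\le1$ on $(1,2)$, and
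$\nu=0$ elsewhere. Then $G$ is smooth with bounded derivatives. It is negative on
$(-\infty,-2]$, positive on $[-1,2)$, and zero on $[2,\infty)$. Since $\chi(b)/b$
is odd, $G=O(|X|^{-3/2})$ at $-\infty$. For the same reason, the primitive
\[
G_1(X)=-2\int\frac{\chi(b)}b\,(b-X)_+^{1/2}\dd b
\]
of $G$ tends to $0$ at both ends.

As $\nu\to\mathbf 1_{[1,2]}$ in $L^3$, $G$ converges uniformly to
\[
G_0(X)=P(X)-P(X+3),\qquad P(X)=2(2-X)_+^{1/2}-2(1-X)_+^{1/2}.
\]
This function decreases strictly on $(-\infty,-2]$, increases strictly on
$[-2,1]$, and decreases to $0$ on $[1,2]$. Its minimum is $2-2\sqrt3<-1$ and its
maximum is~$2$. For $\nu$ close enough to $\mathbf 1_{[1,2]}$, a minimum point
$X_0$ of $G$ is therefore close to $-2$, and (W1) holds.

Moreover, $G<0$ on $(-\infty,-2+c_1]$ for a fixed $c_1>0$, and this interval
contains~$X_0$. Hence $G_1(X_0)<0$. The function $G_1-G_1(X_0)$ is positive to
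the left of $X_0$, negative just to its right, and has a positive limit at both
ends. For $G_0$, the corresponding function has exactly one zero to the right
of $-2$, and this zero is simple. By uniform convergence, and because $G\ge0$ on
$[-1,\infty)$, the same holds for~$G$. As
$W'(Y)=(G_1(X_0+Y)-G_1(X_0))/|G(X_0)|$, this is (W2).
\end{proof}

\end{document}
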